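\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pr}[1]{\langle #1,\alpha_i^{\vee}\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
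\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the classification of weak faces]{A short proof of the classification of weak faces\\ of highest weight modules and root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be any highest weight module over a Kac--Moody algebra. Teja [\textit{Transform.\ Groups} 2023] proved that the weak faces of the set of weights of $V$, and even its 212-closed subsets, are exactly the translates of the standard faces by the integrable Weyl group. We prove this theorem in full by a single induction, using only $\mathfrak{sl}_2$-theory and the local nilpotence of the operators $\ad f_i$.

We then deduce the companion classifications for the convex hull of the weights and for root systems. The latter needs a correction: $\mathfrak{sl}_3(\mathbb{C})$ is exceptional, but its affinization is not.
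\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work with a complex Kac--Moody algebra $\g=\mathfrak{n}^-\oplus\h\oplus\mathfrak{n}^+$, not necessarily symmetrizable. Its simple roots $\Pi=\{\alpha_i\}$ are indexed by a finite set $\I$, its root system is $\Delta$, and its Weyl group is $W$. We fix a non-zero highest weight $\g$-module $V$ of highest weight $\lambda\in\h^*$, with set of weights $\wt V$. The \textit{integrability} $I_V$ consists of the nodes $i$ for which the Chevalley generator $f_i$ is locally nilpotent on $V$. For $J\subseteq\I$, put $\Pi_J:=\{\alpha_j\mid j\in J\}$ and $W_J:=\langle s_j\mid j\in J\rangle$. The sets
\[
\wt_JV:=\wt V\cap(\lambda-\Z_{\geq0}\Pi_J),\qquad J\subseteq\I,
\]
are called the \textit{standard faces} of $\wt V$.

For finite-dimensional modules over semisimple $\g$, the faces of the convex hull $\conv\wt V$ were found by Satake \cite{Sat}, Borel--Tits \cite{BT}, Vinberg \cite{Vin} and Casselman \cite{Cas}. After work of Khare--Ridenour \cite{KR} and Khare \cite{Kh} on infinite-dimensional modules, Dhillon--Khare \cite{DK} settled the general case: the faces are the convex hulls of the $W_{I_V}$-conjugates of the standard faces.

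Discrete analogues of faces arose, for finite root systems, in the work of Chari--Greenstein \cite{CG} on Koszul algebras and of Chari--Dolbin--Ridenour \cite{CDR} on ideals in parabolic subalgebras. They were formalized in \cite{KR,Kh} as follows.

\begin{definition}
Let $Y\subseteq X$ be subsets of a real vector space, and let $\A\neq\{0\}$ be a subgroup of $(\R,+)$.
\begin{enumerate}
\item $Y$ is a \textit{weak-$\A$-face} of $X$ if, whenever $\sum_k r_ky_k=\sum_l t_lx_l$ and $\sum_k r_k=\sum_l t_l$ for finitely many $y_k\in Y$, $x_l\in X$ and positive $r_k,t_l\in\A$, every $x_l$ lies in $Y$.
\item $Y$ is \textit{212-closed} in $X$ if, whenever $y+y'=x+x'$ with $y,y'\in Y$ and $x,x'\in X$, both $x$ and $x'$ lie in $Y$. Repetitions among these four points are allowed.
\end{enumerate}
\end{definition}

Khare \cite{Kh} classified these subsets of $\wt V$ for many modules in finite type. The classification for all $\g$ and all $V$ is the main theorem of Teja \cite{Te}; see also the summary \cite{Te2}. His proof, the only one we know of, has eleven steps. It relies on the parabolic partial sum property of roots, on Minkowski difference formulas for weights, on a comparison of the weights of two simple modules, and on a minimization over auxiliary subsets $P(Y)$. (Our references to \cite{Te} are to the arXiv version of June 2021.)

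The proof given here needs none of these. Call a node $i$ an \textit{ascent} of a 212-closed set $Y\subseteq\wt V$ if $Y+\alpha_i$ meets $\wt V$ but $Y-\alpha_i$ does not. The argument has three parts:
\begin{enumerate}
\item[(1)] A non-empty 212-closed set without ascents is a standard face.
\item[(2)] If $i$ is an ascent, then $s_iY$ is again 212-closed, and a basis chosen from $Y$ moves strictly closer to $\lambda$. So finitely many reflections lead to a standard face.
\item[(3)] Each reflection used lies in $W_{I_V}$, because the submodule on which $f_i$ is locally nilpotent contains the weight spaces of $Y$, and therefore turns out to contain $V_\lambda$.
\end{enumerate}

Several ingredients come from earlier work. The parallelogram identities behind (1) appear in \cite[Remark 4.2]{Te}, and (1) is a variant of \cite[Theorem 3.4]{Kh}, which treats the case $\lambda\in Y$, $\lambda-\Pi\subset\wt V$ in finite type. The closedness of $s_iY$ in (2) is shown within the proof of \cite[Theorem 5.1]{Te}, and we give a shortened form of that argument. Raising a basis is a discrete form of the familiar device of moving an interior point of a face into the dominant chamber; compare \cite{Vin,DK}. The simplification comes from organizing the whole proof around ascents, from measuring progress by a basis instead of a single weight, and from (3).

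\subsection{Organization of the paper}
Section \ref{S2} states Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}, lettered as in \cite{Te}. Section \ref{S3} recalls three standard facts about $V$. Section \ref{S4} proves two lemmas on ascents, and Section \ref{S5} deduces Theorem \ref{thmA}, the main theorem. Sections \ref{S6} and \ref{S7} treat convex hulls and root systems. No result of \cite{Te} is assumed anywhere.

\section{Main results}\label{S2}

\subsection{Root and weight notation}
Let $e_i,f_i,\alpha_i^\vee$ be the Chevalley generators. For $x=\sum_ic_i\alpha_i$, put $\height x:=\sum_ic_i$ and $\supp x:=\{i\mid c_i\neq0\}$. For $\emptyset\neq Y\subseteq\wt V$, put
\[
\I_Y:=\bigcup_{y\in Y}\supp(\lambda-y),\qquad \J_Y:=\{j\in\I_Y\mid\lambda-\alpha_j\notin\wt V\}.
\]
Convex hulls and linear functionals are taken over $\R$, and $\A$ is any non-zero subgroup of $(\R,+)$. A \textit{maximizer subset} of $X$ is the set of all points at which some linear functional attains its maximum on $X$.

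\begin{observation}\label{O}
Maximizer subsets are weak-$\A$-faces: apply the functional to the defining relation. Weak-$\A$-faces are 212-closed: multiply $y+y'=x+x'$ by a positive element of $\A$. Finally, if an arithmetic progression in $X$ has a non-terminal term in a 212-closed subset $Y$, then it lies entirely in $Y$, since such a term is the midpoint of its neighbors.
\end{observation}

\subsection{Weak faces of weights and of their convex hulls}

\begin{thmx}[Teja]\label{thmA}
Let $Y$ be a non-empty 212-closed subset of $\wt V$. Then $\omega Y=\wt_{\I_{\omega Y}}V$ for some $\omega\in W_{I_V}$. If $\lambda\in Y$, then $\omega$ can be chosen in $W_{\J_Y}$. Consequently, the following classes of non-empty subsets of $\wt V$ coincide: the $W_{I_V}$-conjugates of standard faces, the maximizer subsets, the weak-$\A$-faces, and the 212-closed subsets.
\end{thmx}

\begin{thmx}[Teja]\label{thmB}
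The following classes of non-empty subsets of $\conv\wt V$ coincide: the sets $\conv(w\wt_JV)$ with $w\in W_{I_V}$ and $J\subseteq\I$, the maximizer subsets (exposed faces), the weak-$\A$-faces, and the 212-closed subsets.
\end{thmx}

\subsection{Weak faces of root systems}\label{S2.3}
Let $\g$ be indecomposable. We define a family $\F(\Delta)$ of subsets of $\Delta$ according to the type of $\g$.

In \textit{finite type}, with highest root $\theta$, the family consists of the sets $w[(\theta-\Z_{\geq0}\Pi_J)\cap\Delta]$ for $w\in W$ and $J\subsetneq\I$.

In \textit{affine type} $X_N^{(r)}$, let $\mathring\Delta$ be the underlying irreducible finite root system and $\delta$ the least positive imaginary root. For $\alpha\in\mathring\Delta$, put $r_\alpha:=r$ if $\alpha$ is long and $r_\alpha:=1$ if it is short; in a simply laced system all roots count as long. Then
\[
\F(\Delta):=\{\widehat Z\mid Z\in\F(\mathring\Delta)\},\qquad\text{where }\ \widehat Z:=\bigcup_{\alpha\in Z}(\alpha+r_\alpha\Z\delta).
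\]

In \textit{indefinite type}, the family $\F(\Delta)$ is empty.

\begin{thmx}\label{thmC}
Let $\g$ be indecomposable, and consider only non-empty proper subsets.
\begin{enumerate}
\item[(a)] Each of the following classes equals $\F(\Delta)$: the 212-closed subsets of $\Delta\sqcup\{0\}$, the weak-$\A$-faces of $\Delta\sqcup\{0\}$, and the weak-$\A$-faces of $\Delta$.
\item[(b)] If $\g\neq\mathfrak{sl}_3(\mathbb{C})$, then the class of 212-closed subsets of $\Delta$ also equals $\F(\Delta)$.
\item[(c)] If $\g=\mathfrak{sl}_3(\mathbb{C})$, then the 212-closed subsets of $\Delta$ are the members of $\F(\Delta)$ and the $W$-conjugates of $\Pi$, $\Pi\sqcup\{\theta\}$ and $\Pi\sqcup\{-\theta\}$.
\end{enumerate}
\end{thmx}

\begin{rem}
This is \cite[Theorem C]{Te}, with one correction. For $\g=\widehat{\mathfrak{sl}_3(\mathbb{C})}$, it is asserted there that $\widehat Z$ is 212-closed in $\Delta$ for every proper 212-closed subset $Z$ of $\mathring\Delta$. This fails for $Z=\{\alpha_1,\alpha_2\}$, because
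\[
\alpha_1+(\alpha_2+\delta)=(\alpha_1+\alpha_2)+\delta
\]
and $\delta$ is a root outside $\widehat Z$. By part (b), there is no exception in affine type.
\end{rem}

\section{Preliminaries}\label{S3}

The proof of Theorem \ref{thmA} uses only the following standard facts about $V$.

\smallskip
\noindent\textbf{(R1)} \textit{From any weight of $V$ one can reach $\lambda$ by adding simple roots one at a time, without leaving $\wt V$.}

Indeed, $V_\mu=\sum_if_iV_{\mu+\alpha_i}$ for $\mu\neq\lambda$.

\smallskip
\noindent\textbf{(R2)} \textit{If $\mu\in\wt V$ and $n:=\pr{\mu}\in\Z_{\geq0}$, then $\mu-k\alpha_i\in\wt V$ for $0\leq k\leq n$.}

Indeed, take $0\neq v\in V_\mu$ and the largest $m$ with $u:=e_i^mv\neq0$. Then $u$ is an $\mathfrak{sl}_2$-highest weight vector of weight $n+2m$, so $f_i^{m+k}u\neq0$ for $0\le k\le n$.

\smallskip
\noindent\textbf{(R3)} \textit{The subspace $N_i:=\{v\in V\mid f_i^kv=0\text{ for some }k\}$ is a $\g$-submodule. Its weights pair integrally with $\alpha_i^\vee$, and $\wt N_i$ is stable under both $s_i$ and $W_{I_V}$. Moreover, $\lambda\in\wt N_i$ if and only if $i\in I_V$.}

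Indeed, $N_i$ is a submodule because $\ad f_i$ is locally nilpotent on $\g$ and
\[
f_i^kxv=\sum_l\binom{k}{l}\big((\ad f_i)^lx\big)f_i^{k-l}v\qquad(x\in\g);
\]
see \cite[\S\S3.4--3.5]{Kac}. For $j\in I_V\cup\{i\}$, both $e_j$ and $f_j$ are locally nilpotent on $N_i$. So $N_i$ is a sum of finite-dimensional modules over the $j$th copy of $\mathfrak{sl}_2$, which gives integrality and $s_j$-stability. The last claim holds because the line $V_\lambda$ generates $V$.

\smallskip
Since $N_j=V$ for $j\in I_V$, it follows in particular that $\wt V$ is $W_{I_V}$-stable.

\section{Two lemmas about 212-closed subsets of $\wt V$}\label{S4}

In this section $Y$ is a non-empty 212-closed subset of $\wt V$. Recall that $i\in\I$ is an \textit{ascent} of $Y$ if
\[
(Y+\alpha_i)\cap\wt V\neq\emptyset\qquad\text{and}\qquad(Y-\alpha_i)\cap\wt V=\emptyset.
\]

\begin{lemma}\label{L1}
If $Y$ has no ascent, then $Y$ is a standard face.
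\end{lemma}

\begin{proof}
Let $J:=\{j\mid(Y+\alpha_j)\cap\wt V\neq\emptyset\}$. Each $j\in J$ fails to be an ascent, so there are $y,y'\in Y$ with $y+\alpha_j,\ y'-\alpha_j\in\wt V$. If $\mu$ and $\mu+\alpha_j$ are both weights, the identities
\[
\mu+y'=(\mu+\alpha_j)+(y'-\alpha_j),\qquad(\mu+\alpha_j)+y=\mu+(y+\alpha_j)
\]
show that
\begin{equation}\label{step}
\mu\in Y\iff\mu+\alpha_j\in Y.
\end{equation}

Climb from a point of $Y$ to $\lambda$ as in (R1). A step starting in $Y$ uses a root of $\Pi_J$, by the definition of $J$, and so ends in $Y$ by \eqref{step}. Hence $\lambda\in Y\subseteq\wt_JV$. Conversely, a climb from $\mu\in\wt_JV$ to $\lambda$ can use only roots of $\Pi_J$. Following it backwards, \eqref{step} gives $\mu\in Y$.
\end{proof}

\begin{lemma}\label{L2}
Let $i$ be an ascent of $Y$. Then:
\begin{enumerate}
\item[(a)] $Y\subseteq\wt N_i$;
\item[(b)] $\pr{y}\in\Z_{\leq0}$ for all $y\in Y$, and $\pr{y}<0$ for some $y\in Y$;
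\item[(c)] $s_iY$ is a 212-closed subset of $\wt V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $y\in Y$ we have $f_iV_y\subseteq V_{y-\alpha_i}=0$. By (R3), it follows that $s_iY\subseteq\wt V$ and that $Y$ pairs integrally with $\alpha_i^\vee$. So does all of $\wt V$, as it lies in one coset of $\Z\Pi$.

(b) If $y\in Y$ had $\pr{y}>0$, then (R2) would give $y-\alpha_i\in\wt V$. Now pick $y\in Y$ with $y+\alpha_i\in\wt V$. If $\pr{y}=0$, then (R2) applied to $y+\alpha_i$ would again give $y-\alpha_i\in\wt V$.

(c) Let $s_iy+s_iy'=x+x'$ with $y,y'\in Y$ and $x,x'\in\wt V$. By (b), $n:=\pr{x+x'}\geq0$. Applying $s_i$ gives
\begin{equation}\label{refl}
y+y'=s_ix+s_ix'=(x-n\alpha_i)+x'.
\end{equation}
Suppose $\pr{x'}<0$. Then $\pr{x}\geq n+1$, so $x-n\alpha_i$ and $x-(n+1)\alpha_i$ are weights by (R2). The first of them lies in $Y$ by \eqref{refl}, which is impossible as $i$ is an ascent. Thus $\pr{x'}\geq0$, and likewise $\pr{x}\geq0$. Now $s_ix,s_ix'\in\wt V$ by (R2), and \eqref{refl} gives $s_ix,s_ix'\in Y$.
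\end{proof}

\section{Proof of Theorem \ref{thmA}: Weak faces of $\wt V$}\label{S5}

For non-empty $Y\subseteq\wt V$, define
\[
d(Y):=\min_B\ \sum_{y\in B}\height(\lambda-y)\ \in\Z_{\geq0},
\]
where $B$ runs over the subsets of $Y$ that are bases of the complex span of $Y$. These are finite sets, as $\dim\h^*<\infty$.

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thmA}}}]
We show by induction on $d(Y)$ that $\omega Y$ is a standard face for some $\omega\in W_{I_V}$, with $\omega\in W_{\J_Y}$ if $\lambda\in Y$. This gives the first two assertions, since a standard face $Z$ equals $\wt_{\I_Z}V$.

If $Y$ has no ascent, take $\omega=1$ by Lemma \ref{L1}. Otherwise let $i$ be an ascent, and let $B$ attain $d(Y)$. By Lemma \ref{L2}(b), $\alpha_i^\vee$ is non-positive on $B$. It is not identically zero on $B$, because it is not identically zero on $Y$. Hence
\[
d(s_iY)\leq\sum_{y\in B}\height(\lambda-s_iy)=d(Y)+\sum_{y\in B}\pr{y}<d(Y).
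\]
By Lemma \ref{L2}(c) and induction, $\omega's_iY$ is a standard face for some $\omega'\in W_{I_V}$. In particular it contains $\lambda$. So Lemma \ref{L2}(a) and (R3) give
\[
\lambda\in\omega's_iY\subseteq\omega's_i\wt N_i=\wt N_i,
\]
and therefore $i\in I_V$. Thus $\omega:=\omega's_i$ lies in $W_{I_V}$, as required.

Suppose in addition that $\lambda\in Y$. Since $i$ is an ascent, $\lambda-\alpha_i\notin\wt V$, while $y+\alpha_i\in\wt V$ for some $y\in Y$. The latter forces $i\in\supp(\lambda-y)$, so $i\in\J_Y$. From $f_iV_\lambda=0$ we get $\pr{\lambda}=0$, so $\lambda\in s_iY$. Also $\I_{s_iY}\subseteq\I_Y\cup\{i\}=\I_Y$, whence $\J_{s_iY}\subseteq\J_Y$. By induction we may take $\omega'\in W_{\J_Y}$, and then $\omega\in W_{\J_Y}$. This completes the induction.

For the last assertion, let $J\subseteq\I$ and $w\in W_{I_V}$. Choose a linear functional $\psi$ on $\h^*$ equal to $0$ on $\Pi_J$ and to $1$ on $\Pi\setminus\Pi_J$. Then $w\wt_JV$ is the maximizer subset of $\psi\circ w^{-1}$ in $\wt V$. By Observation \ref{O}, maximizer subsets are weak-$\A$-faces and weak-$\A$-faces are 212-closed, so the four classes coincide.
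\end{proof}

\section{Proof of Theorem \ref{thmB}: Weak faces of $\conv\wt V$}\label{S6}

As in \cite[\S6]{Te}, we reduce to Theorem \ref{thmA}.

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thmB}}}]
Put $C:=\conv\wt V$. The functional whose maximizer subset in $\wt V$ is $w\wt_JV$ has maximizer subset $\conv(w\wt_JV)$ in $C$. By Observation \ref{O}, it remains to show that every non-empty 212-closed $Y\subseteq C$ has this form.

The set $Y$ is convex, since $y+y'=(ty+(1-t)y')+((1-t)y+ty')$ for $0\leq t\leq1$. Next, suppose that $y=x+t(z-x)\in Y$ with $x,z\in C$ and $0<t<1$. For large $m$, the arithmetic progression
\[
x+\tfrac{kt}{m}(z-x),\qquad k=0,1,\dots,m+1,
\]
lies in $C$, and $y$ is its term with $k=m$. So $x\in Y$ by Observation \ref{O}. Hence, when a point of $Y$ is written as a convex combination of weights with positive coefficients, all those weights lie in $Y$. Thus $Y=\conv(Y\cap\wt V)$. Finally, $Y\cap\wt V$ is non-empty and 212-closed in $\wt V$, so Theorem \ref{thmA} applies.
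\end{proof}

\section{Proof of Theorem \ref{thmC}: Weak faces of root systems}\label{S7}

We use the following facts from Kac's book \cite{Kac}.
\begin{enumerate}
\item[(K1)] Non-zero integer multiples of imaginary roots are imaginary roots (Proposition 5.5).
\item[(K2)] In affine type, the imaginary roots are the $n\delta$ with $0\neq n\in\Z$. The real roots are the elements of $\alpha+r_\alpha\Z\delta$ for $\alpha\in\mathring\Delta$, together with, in type $A_{2\ell}^{(2)}$ only, the roots $\frac12(\alpha+n\delta)$ for $\alpha\in\mathring\Delta$ long and $n$ odd (Theorem 5.6 and Proposition 6.3).
\item[(K3)] In indefinite type, some positive imaginary root $\eta$ has $\pr{\eta}<0$ for all $i$ (Theorem 5.6).
\item[(K4)] If $\gamma\in\Delta$ and $0\leq k\leq-\pr{\gamma}$, then $\gamma+k\alpha_i\in\Delta\sqcup\{0\}$ (Proposition 5.1).
\end{enumerate}
We also use basic facts on an irreducible finite root system \cite[\S\S9.4, 10.4]{Hum}: the Weyl group acts irreducibly on its span, roots of equal length are conjugate, and $\alpha-\beta$ is a root or zero when $(\alpha,\beta)>0$.

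The general plan of the proof is that of \cite[\S7]{Te}. The next lemma replaces the separate computations made there for $B_2$, $G_2$ and higher rank. In affine type, a linear functional replaces the direct verification that the sets $\widehat Z$ are weak faces.

\begin{lemma}\label{L3}
Let $\Delta$ be irreducible and finite, not of type $A_2$. If $Y$ is 212-closed in $\Delta$ and $Y+Y$ contains a root $\gamma$, then $Y$ contains a pair of opposite roots.
\end{lemma}

\begin{proof}
By closedness, $Y$ contains $D:=\{\xi\in\Delta\mid\gamma-\xi\in\Delta\}$.

Some root $\eta$ is orthogonal to $\gamma$. Indeed, type $A_1$ is excluded by the hypothesis, and the claim is evident in types $B_2$ and $G_2$. In rank at least $3$, the root $\gamma$ is conjugate to a simple root at an end of the Dynkin diagram, and that node has a non-neighbor.

The span of the roots not orthogonal to $\gamma$ is stable under every reflection $s_\alpha$: either $\alpha$ is one of these roots, or $s_\alpha$ permutes them. So this span is the whole space, and some root $\xi$ is orthogonal to neither $\gamma$ nor $\eta$. After changing the signs of $\xi$ and $\eta$ if necessary,
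\begin{equation}\label{acute}
(\eta,\gamma)=0,\qquad(\xi,\gamma)>0,\qquad(\xi,\eta)>0.
\end{equation}
Then $\xi\neq\gamma,\eta$, so $\xi\in D$ and $\xi-\eta\in\Delta$. As $(\xi-\eta,\gamma)>0$, the vector $\xi':=\gamma-(\xi-\eta)$ is a root or zero. If it is a root, then $\xi'\in D$, and $\xi+\xi'=\gamma+\eta$ gives $\eta\in Y$. If it is zero, then $\gamma-\eta=s_\eta\xi$ is a root, so again $\eta\in D\subseteq Y$. The pair $(s_\eta\xi,-\eta)$ also satisfies \eqref{acute}, so $-\eta\in Y$ as well.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thmC}}}]
\textbf{Step 1: Members of $\F(\Delta)$ lie in all four classes.}
By Observation \ref{O}, it suffices to show that each is a maximizer subset of $\Delta\sqcup\{0\}$, with positive maximum.

In finite type, $\Delta\sqcup\{0\}$ is the set of weights of the adjoint module, which is integrable with highest weight $\theta$. Since $\supp\theta=\I$, the standard faces with $J\subsetneq\I$ omit $0$. So by Theorem \ref{thmA}, $\F(\Delta)$ is the class of non-empty proper maximizer subsets of $\Delta\sqcup\{0\}$, and also that of its non-empty proper 212-closed subsets. The maxima are positive, as $0$ does not attain them.

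In affine type, let $Z\in\F(\mathring\Delta)$ be the maximizer subset of $\psi$ in $\mathring\Delta\sqcup\{0\}$, with maximum $M>0$. Extend $\psi$ so that $\psi(\delta)=0$. Then $\psi$ vanishes on imaginary roots and is at most $M/2$ on the roots $\frac12(\alpha+n\delta)$. By (K2), its maximizer subset in $\Delta\sqcup\{0\}$ is $\widehat Z$.

\smallskip
\noindent\textbf{Step 2: Reductions.}
From now on, $Y$ is a non-empty proper 212-closed subset of $X$, where $X$ is $\Delta$ or $\Delta\sqcup\{0\}$. This covers all four classes. We have
\begin{equation}\label{real}
Y\cap(-Y)=\emptyset,\qquad\text{and }Y\text{ consists of real roots.}
\end{equation}
Indeed, if $\pm y\in Y$, then $y+(-y)=x+(-x)$ gives $x\in Y$ for all $x\in X$. If $\eta\in Y$ were imaginary, then (K1) and $\eta+\eta=3\eta+(-\eta)$ would give $-\eta\in Y$. So in either case $Y$ is a proper 212-closed subset of $\Delta$.

We will use the following criterion, in which $\Phi$ is an irreducible finite root system.
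\begin{itemize}
\item[$(*)$] If $Z\neq\emptyset$ is 212-closed in $\Phi$, and $Z+Z$ contains neither $0$ nor a root, then $Z\in\F(\Phi)$.
\end{itemize}
Such a set $Z$ is 212-closed in $\Phi\sqcup\{0\}$, so this follows from Step 1.

\smallskip
\noindent\textbf{Step 3: Finite type.}
Outside type $A_2$, Lemma \ref{L3}, \eqref{real} and $(*)$ give $Y\in\F(\Delta)$.

Let $\Delta$ have type $A_2$. The case $X=\Delta\sqcup\{0\}$ was settled in Step 1. Suppose $Y$ is a weak-$\A$-face of $\Delta$ and $\beta+\beta'=\gamma\in\Delta$ with $\beta,\beta'\in Y$. For $0<a\in\A$, the relation $2a\beta+2a\beta'=3a\gamma+a(-\gamma)$ contradicts \eqref{real}. So $Y\in\F(\Delta)$ by $(*)$.

For (c), note that two unit vectors in a plane are determined, up to order, by their sum if it is non-zero. Hence every subset of $\Delta$ without a pair of opposite roots is 212-closed. By $(*)$, such a non-empty set lies in $\F(\Delta)$ unless it contains two roots whose sum is a root. Two such roots form a base, so after conjugation the set contains $\Pi$. It is then $\Pi$, $\Pi\sqcup\{\theta\}$ or $\Pi\sqcup\{-\theta\}$.

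\smallskip
\noindent\textbf{Step 4: Affine type.}
No root $\beta=\frac12(\alpha+n\delta)$ of (K2) lies in $Y$, since $\beta+\beta=\alpha+n\delta$ would put the imaginary root $n\delta$ in $Y$. By Observation \ref{O}, each progression $\alpha+r_\alpha\Z\delta$ is contained in $Y$ or disjoint from it. So $Y=\widehat Z$, where $Z:=Y\cap\mathring\Delta$ is non-empty and 212-closed in $\mathring\Delta$, and $0\notin Z+Z$ by \eqref{real}. If $\beta,\beta'\in Z$ had sum $\gamma\in\mathring\Delta$, then $\beta+(\beta'+r\delta)=\gamma+r\delta$ would put $r\delta$ in $Y$. Hence $Z\in\F(\mathring\Delta)$ by $(*)$, and $Y\in\F(\Delta)$.

\smallskip
\noindent\textbf{Step 5: Indefinite type.}
By \eqref{real}, after conjugating by $W$ we may assume that $Y$ contains a simple root $\alpha_i$. Take $\eta$ as in (K3). Then $\gamma:=2\eta$ is a positive imaginary root with $\pr{\gamma}\leq-2$, so $\gamma+2\alpha_i\in\Delta$ by (K4). Now $\alpha_i+\alpha_i=(\gamma+2\alpha_i)+(-\gamma)$ puts the imaginary root $-\gamma$ in $Y$. This contradicts \eqref{real}, so no such $Y$ exists.
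\end{proof}

\end{document}
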